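# Pairwise likelihood under fixed-domain asymptotics: exact rates and necessary and sufficient conditions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weighted pairwise and pairwise conditional likelihood estimators of the microergodic parameter of a Gaussian field on $[0,1]^d$. For every dimension, design and choice of weights, and for a class of covariances containing all Matérn models, we determine the mean squared error up to constants. We give necessary and sufficient conditions for consistency and for asymptotic normality. We then find the best rate over all weights, for separated designs and for uniform random designs.

## 1. Known results and what is new

Bachoc, Bevilacqua and Velandia [1] treat the covariance $\sigma^2e^{-\theta|s-t|}$ on $[0,1]$, with a fixed, finitely supported sequence of lag weights. They prove three results on the estimation of $\theta\sigma^2$.

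- The pairwise conditional estimator is consistent.
- The pairwise estimator is consistent or not, depending on the parameter set.
- Consistent estimators are asymptotically normal at rate $\sqrt n$.

They also prove that the unconstrained pairwise estimator of a variance is inconsistent when a general correlation function is known. They ask for consistency and normality results for other covariances and in higher dimension.

Bachoc and Lagnoux [2] treat more general covariances in dimension one, conditioning on a fixed number of left and right neighbours. They find a suboptimal rate and a non-Gaussian limit for rough processes, and the optimal rate for smoother ones. The review in [3] lists only one-dimensional results for Gaussian fields, and recent nearest-neighbour methodology [4] relies on increasing-domain theory. For comparison, maximum likelihood attains the rate $\sqrt n$ for Matérn fields when $d\le3$ [5, 6].

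Theorems 1 and 2 answer the question of [1] with exact criteria and no assumption on the design or weights. Their consequences include the following.

- In the model of [1], normality holds on every design when the mean lag is $o(\sqrt n)$. This condition is sharp.
- On separated designs with $d\ge2$, no weights attain the rate $\sqrt n$.
- For Matérn smoothness $\nu>1$, no design and no weights give consistency.
- On uniform random designs with $d\geq3$ and $\nu<1$, nearest-neighbour weights are suboptimal by a power of $n$.

The proofs compare the estimators with a quadratic variation. For quadratic variations on grids, the critical exponents $3/2$ in $d=1$ and $1$ in $d=2$ are classical [7, 8].

As in [1], the smoothness is known and at least one parameter ranges over a compact interval. We do not treat the criteria of [2] that condition on several neighbours at once.

## 2. Setting and main theorems

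### The model

Let $Z$ be a centred Gaussian field on $D=[0,1]^d$ with covariance $\sigma_0^2\varphi(\theta_0^{1/\alpha}|s-t|)$, where $\varphi$ and $\alpha>0$ are known. The target is $m_0=\theta_0\sigma_0^2$. Put $F=1-\varphi$ and $\gamma_\theta(h)=F(\theta^{1/\alpha}h)$. We always assume:

**(A1)** $\varphi(|\cdot|)$ is a continuous correlation function on $\mathbb R^d$ with a spectral density at least $c(1+|\omega|)^{-P}$, for some $c,P>0$.

**(A2)** $F\in C^1(0,\infty)$, and on each bounded interval $(0,r_0]$ the function $\eta(r)=rF'(r)/(\alpha F(r))$ satisfies
$$0<c\le\eta\le C,\qquad |\eta(r)-1|\le C\big(F(r)+r^2/F(r)\big).$$

Then $F$ increases strictly from $0$ to $1$. Also $F(r)\le Cr^{c\alpha}$ near $0$, so we may take $Z$ continuous. For explicit rates we sometimes add:

**(A3)** $0<\alpha<2$, $P=d+\alpha$, $F\in C^2(0,\infty)$, and on bounded intervals $F(r)\asymp r^\alpha$ and $|F''(r)|\le Cr^{\alpha-2}$.

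*Matérn model.* Here $\varphi(r)=2^{1-\nu}r^\nu K_\nu(r)/\Gamma(\nu)$ and $\alpha=2\nu$, so $m_0$ is the usual microergodic parameter. The spectral density is proportional to $(1+|\omega|^2)^{-\nu-d/2}$, and $F'>0$. At $0$ we have the following expansions, which can be differentiated twice:
$$F=cr^{2\nu}+O(r^2)\ \ (\nu<1),\quad F=\tfrac{r^2}2\log\tfrac1r+O(r^2)\ \ (\nu=1),\quad F\sim cr^2\ \ (\nu>1).$$
Thus (A1) and (A2) hold for every $\nu>0$, and (A3) holds for $\nu<1$.

*Powered exponential and Cauchy models.* For $0<\alpha<2$ and $\tau>0$, both $e^{-r^\alpha}$ and $(1+r^\alpha)^{-\tau}$ satisfy (A1)–(A3). In each case $\eta=1+O(r^\alpha)$. The first has a positive continuous spectral density asymptotic to $c|\omega|^{-d-\alpha}$ [9], and the second is a scale mixture of the first.

### The estimators

A *scheme* is a finite set of pairs $e=\{s,t\}$ of distinct points of $D$, with deterministic weights $w_e>0$ summing to $1$. Write $h_e=|s-t|$ and $\langle Y\rangle=\sum_ew_eY_e$.

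Let $\ell_{s,t}$ and $\ell_{t|s}$ be $-2$ times the bivariate and conditional log densities under $(\theta,\sigma^2)$. The two criteria of [1] are, up to normalisation,
$$L^P=\langle\ell_{s,t}\rangle,\qquad L^C=\tfrac12\langle\ell_{t|s}+\ell_{s|t}\rangle .$$
Let $(\hat\theta,\hat\sigma^2)$ be any measurable minimiser of either criterion over a set $J$, and put $\hat m=\hat\theta\hat\sigma^2$.

The set $J$ is either a compact *box* $[\theta_-,\theta_+]\times[\sigma_-^2,\sigma_+^2]\subset(0,\infty)^2$, or a *strip*, in which one factor is replaced by $(0,\infty)$, with endpoints $0$ and $\infty$. On a strip, consistency includes the existence of a minimiser with probability tending to one. Call $J$

- *admissible for $L^C$* if $\theta_-\sigma_-^2\le m_0\le\theta_+\sigma_+^2$;
- *admissible for $L^P$* if $\theta_-\sigma_+^2\le m_0\le\theta_+\sigma_-^2$;
- *generic* if $m_0$ is none of the four products $\theta_\pm\sigma^2_\pm$.

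Orient each pair arbitrarily and set
$$u_e=\gamma_{\theta_0}(h_e),\quad W_e=\frac{Z(t)-Z(s)}{\sqrt{2\sigma_0^2u_e}},\quad X_e=W_e^2,\quad c_{ee'}=\mathbb E W_eW_{e'},\quad T=\langle X\rangle .$$
Let $\lambda$ be the largest eigenvalue of the matrix $G=(\sqrt{w_ew_{e'}}\,c_{ee'})$. Define
$$v^2=\operatorname{Var}T=2\sum_{e,e'}w_ew_{e'}c_{ee'}^2,\qquad \bar u=\langle u\rangle,\qquad \varepsilon=v+\bar u,\qquad \mu=\lambda+\bar u .$$

Positive constants $c,C$, including those implicit in $\asymp$ and $O(\cdot)$, may depend on the model and on $J$. **They never depend on the scheme.** Every statement applies to both estimators, each with its own notion of admissibility.

**Theorem 1.** Let $J$ be a box. For every scheme:

(a) If $J$ is admissible, then $\|\hat m-m_0\|_{L^p}\le Cp\,\varepsilon$ for all $p\ge2$.

(b) If $J$ is admissible and generic, then $\mathbb P(|\hat m-m_0|\ge c\varepsilon)\ge c$. Hence
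$$\mathbb E(\hat m-m_0)^2\asymp v^2+\bar u^2 .$$
Moreover, the Wasserstein-1 distance between $(\hat m-m_0)/(m_0v)$ and $\mathcal N(0,1)$ is at most $C\mu/v$.

(c) If $J$ is generic and not admissible, then $\mathbb P(|\hat m-m_0|\ge c)\ge c$.

**Theorem 2.** Let $J$ be a generic box or a strip. Take any sequence of schemes.

(a) $\hat m_n\to m_0$ in probability if and only if $J$ is admissible and $v_n\to0$. If in addition $\varepsilon_n\log n\to0$, the convergence is almost sure. These sufficient conditions also apply to non-generic boxes.

(b) Suppose $\hat m_n$ is consistent. Then it is asymptotically standard normal under some deterministic centring and scaling if and only if $\mu_n=o(v_n)$. In that case $(\hat m_n-m_0)/(m_0v_n)\Rightarrow\mathcal N(0,1)$.

## 3. Explicit consequences

In Theorems 3–5, $J$ is an admissible generic box, and RMSE means $\|\hat m-m_0\|_{L^2}$. The statements on consistency and normality also hold on admissible strips.

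**Theorem 3 (the model of [1] with growing lags).** Let $d=\alpha=1$ and $\varphi(r)=e^{-r}$. Take any points $s_1<\dots<s_n$, and give $\{s_i,s_{i+k}\}$ a weight proportional to $p_k\ge0$. The points and the $p_k$ may depend on $n$. Define the mean lag
$$\bar k=\frac{\sum_kk(n-k)p_k}{\sum_k(n-k)p_k}.$$
Then $\mathrm{RMSE}^2\le C\bar k/n$. The estimator is consistent if $\bar k=o(n)$, and asymptotically normal if $\bar k=o(\sqrt n)$. Neither $o$ can be replaced by $O$.

Fixed weights have $\bar k=O(1)$. The theorem therefore also removes the assumption $\max_i(s_{i+1}-s_i)\to0$ from the central limit theorem of [1].

For $\delta\le1/2$, call a scheme *$\delta$-regular* if the following hold with fixed constants:

- every $h_e\le\delta$;
- the pairs with $h_e\ge c\delta$ have total weight at least $c$;
- the pairs with midpoint in any ball of radius $r\ge\delta$ have total weight at most $Cr^d$.

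Equal weights on all pairs within distance $\delta$, on a grid of mesh at most $\delta$, are an example. Put $\beta=\min(\alpha,2-\alpha)$ and
$$\rho(\delta)=\begin{cases}\delta^{1/2},&d=1,\ \frac12\le\alpha<\frac32,\\ \delta^{d/2}\sqrt{\log(1/\delta)},&(d,\alpha)=(1,\frac32)\text{ or }(2,1),\\ \delta^\beta,&\text{otherwise.}\end{cases}$$
A design of $n$ points is *separated* if all its distances are at least $cn^{-1/d}$.

**Theorem 4 (optimal weights on separated designs).**

(a) Under (A3), a $\delta$-regular scheme has $\mathrm{RMSE}\asymp\rho(\delta)$. As $\delta\to0$, the estimator is asymptotically normal if and only if either $d=1$ and $\frac12<\alpha\le\frac32$, or $(d,\alpha)=(2,1)$.

(b) Under (A3), on a separated design, the infimum of the RMSE over all weights has order $\rho(n^{-1/d})$.

(c) For Matérn $\nu=1$, this infimum has order $1/\log n$. For Matérn $\nu>1$, no sequence of schemes, separated or not, is consistent.

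**Theorem 5 (random designs).** Assume (A3) and $d>2\beta$. Take $n$ independent uniform points, independent of $Z$, and compute the RMSE conditionally on them.

The infimum of the RMSE over all weights has exact order $n^{-2\beta/(d+2\beta)}$ in probability. This order is attained by equal weights on the pairs within distance $n^{-2/(d+2\beta)}$, of which there are $o_P(n)$.

Weights with $\max_e w_e\le C/n$, such as $k$-nearest-neighbour weights, have RMSE at least of the larger order $n^{-\beta/d}$ in probability.

For the exponential covariance in $d=3$, these two orders are $n^{-2/5}$ and $n^{-1/3}$.

**Theorem 6 (limits on the grid).** Assume (A3), and let $J$ be a box with $\theta_-\sigma_+^2<m_0<\theta_+\sigma_-^2$. On the grid with $n=N^d$ points and mesh $h=1/N$, give equal weights to the pairs at distance $h$. Let $u=\gamma_{\theta_0}(h)$ and $S_\infty=\int_DZ^2$. Let $\sigma_*^2$ be the projection of $S_\infty$ onto $[\sigma_-^2,\sigma_+^2]$, and put $\theta_*=m_0/\sigma_*^2$. Then
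$$\frac{\hat m}{m_0}-1=(T-1)+\log\frac{\theta_*u}{\theta_0\gamma_{\theta_*}(h)}+\frac{\theta_*u}{2\theta_0}\Big(1-\frac{S_\infty}{\sigma_*^2}\Big)+o_P(\varepsilon).\tag{1}$$
In particular, for $\varphi(r)=e^{-r^\alpha}$:

- If $\alpha<\min(1,d/2)$, then in probability
$$n^{\alpha/d}(\hat m/m_0-1)\to\tfrac12(\theta_*-\theta_0)+\tfrac12\theta_*(1-S_\infty/\sigma_*^2).$$
- If $d=2$ and $\alpha=1$, then $\sqrt{n/\log n}\,(\hat m/m_0-1)\Rightarrow\mathcal N(0,\pi/8)$.

The third term in (1) vanishes unless a bound on $\sigma^2$ is active. Our lower bounds involving $\bar u$ should therefore not be extrapolated to $J=(0,\infty)^2$.

## 4. Three lemmas

Let $H$ be the Cameron–Martin space of $Z$. It consists of the functions $g=\mathbb E[\zeta Z(\cdot)]$, with $\zeta$ in the closed linear span of $Z$ and $\|g\|_H^2=\mathbb E\zeta^2$.

By (A1), every $g\in C_c^\infty(\mathbb R^d)$ satisfies $\int|\hat g|^2/f_0<\infty$, where $f_0$ is the spectral density of $Z/\sigma_0$. So $H$ contains the restrictions of all smooth functions to $D$. The Cameron–Martin formula and Cauchy–Schwarz give
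$$\mathbb P(Z\in\mathcal E)\ge e^{-\|g\|_H^2}\,\mathbb P(Z+g\in\mathcal E)^2\qquad(g\in H).\tag{2}$$
A centred Gaussian measure on $C(D)$ charges every ball about $0$. By (2), the law of $Z$ therefore charges every ball about a constant function.

Write $W_e(g)$ for the linear functional $W_e$ applied to a function $g$. Define
$$M_e=\tfrac12(Z(s)+Z(t)),\quad b_e=u_e+h_e^2/u_e,\quad B=\langle uM^2\rangle,\quad R=\langle b(1+X)\rangle .$$

**Lemma 1.**

(i) $\lambda\le v$, $v^2\le2\lambda$, $\mu\le\varepsilon\le3$, $\varepsilon^2\le4\mu$, and $\mathbb E(T-1)^4\le15v^4$. Also $v^2\ge2\sum w_e^2$, and $v^2\ge2/n$ if the scheme uses at most $n$ points.

(ii) There are $g_1\in H$ and a standard normal variable $\xi$ such that
$$\|g_1\|_H=1,\quad|g_1|\le\sigma_0,\quad|W_e(g_1)|\le1,\quad\langle W(g_1)^2\rangle=\lambda,\quad\langle W(g_1)W\rangle=\lambda\xi .$$

(iii) $\langle h^2/u\rangle\le C\lambda$. Consequently $b_e\le C$, $\langle b\rangle\le C\mu$, and $\|B+R\|_{L^p}\le Cp\mu$ for $p\ge1$. If $v_n\to0$, then $\langle h^2\rangle\to0$ and $\varepsilon_n\to0$.

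*Proof.* (i) We can write $T=\sum\lambda_j\xi_j^2$, with independent standard normal $\xi_j$ and with $\lambda_j\ge0$ the eigenvalues of $G$. These sum to $1$, and at most $n$ are nonzero. Also $v^2=2\sum\lambda_j^2$, and the fourth cumulant is $48\sum\lambda_j^4\le12v^4$. Together with $c_{ee}=1$ and $\bar u\le1$, these facts give (i).

(ii) Let $(y_e)$ be a unit eigenvector of $G$ for $\lambda$. Put $\xi=\lambda^{-1/2}\sum y_e\sqrt{w_e}W_e$ and $g_1=\mathbb E[\xi Z(\cdot)]$. Then $\sqrt{w_e}W_e(g_1)=\sqrt\lambda\,y_e$, which gives the identities. The inequalities follow from Cauchy–Schwarz.

(iii) For $g=\mathbb E[\zeta Z(\cdot)]$,
$$\langle W(g)^2\rangle=\sum_e w_e(\mathbb E\zeta W_e)^2\le\lambda\|g\|_H^2.$$
Summing over the $d$ coordinate functions gives the first claim. Applying it to a one-pair scheme gives $b_e\le C$. Minkowski's inequality gives the moment bound. Finally, $\langle h^2\rangle\le\langle h^2/u\rangle\le Cv$, and $\gamma_{\theta_0}$ is bounded and tends to $0$ at $0$. ∎

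Use the coordinates $x=\log\theta$ and $y=\log\sigma^2$, and put
$$z=\theta\sigma^2/m_0,\qquad U=z\,\partial_xL^C,\qquad V=z\,\partial_yL^C .$$
With $S=\frac12\langle Z(s)^2+Z(t)^2\rangle$ we have $L^P=L^C+\log\sigma^2+S/\sigma^2+\text{const}$. Hence
$$z\,\partial_xL^P=U,\qquad z\,\partial_yL^P=V+z(1-S/\sigma^2).\tag{3}$$

**Lemma 2.** Uniformly on a box $J$, and for all data,
$$U=z-\langle aX\rangle+AB+O(\langle b\rangle),\qquad V=z-\langle a'X\rangle-A'B.\tag{4}$$
Here $A,A',a_e,a'_e\in[c,C]$. The coefficients $a_e,a'_e$ do not depend on the data, and $|a_e-1|+|a'_e-1|\le Cb_e$. In particular,
$$|U-(z-T)|+|V-(z-T)|\le C(B+R).\tag{5}$$

*Proof.* Write $\gamma_e=\gamma_\theta(h_e)$, $\eta_e=\eta(\theta^{1/\alpha}h_e)$ and $q_e=\sigma^2\gamma_e/(\sigma_0^2u_e)$. The two regression residuals of a pair are
$$\gamma M\pm(1-\gamma/2)(Z(t)-Z(s)),$$
and the conditional variance in the model is $\sigma^2\gamma(2-\gamma)$. Therefore
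$$L^C=\text{const}+\Big\langle\log q+\log(2-\gamma)+\frac Xq\Big(1-\frac\gamma2\Big)+\frac{\gamma M^2}{\sigma^2(2-\gamma)}\Big\rangle.\tag{6}$$
Now $\partial_x\log\gamma_e=\eta_e$, and $\gamma_e/q_e$ does not depend on $\theta$. Thus
$$\partial_xL^C=\Big\langle\eta\Big(1-\frac\gamma{2-\gamma}-\frac Xq+\frac{2\gamma M^2}{\sigma^2(2-\gamma)^2}\Big)\Big\rangle,\tag{7}$$
$$\partial_yL^C=1-\Big\langle\frac Xq\Big(1-\frac\gamma2\Big)+\frac{\gamma M^2}{\sigma^2(2-\gamma)}\Big\rangle.\tag{8}$$

By (A2), for $\theta$ in a compact interval containing $\theta_0$, we have $\gamma_e\asymp u_e$ and $|\eta_e-1|\le Cb_e$. The ratio $\chi_e=q_e/z=\theta_0\gamma_e/(\theta u_e)$ satisfies
$$\log\chi_e=\int_{\log\theta_0}^{\log\theta}(\eta_e-1)\,dx=O(b_e).\tag{9}$$
Multiply (7) and (8) by $z$, and take $a_e=\eta_e/\chi_e$ and $a'_e=(1-\gamma_e/2)/\chi_e$. ∎

The next lemma is the main tool for the lower bounds and for the necessity of the normality criterion.

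**Lemma 3.** Let $J$ be a box. For $t\ge1$ put $\Gamma_t=ct^2\mu-Ct\varepsilon$, with suitable constants. With probability at least $\frac14e^{-Ct^2}$, simultaneously at all points of $J$,
$$|U-(z-1)|\ge\Gamma_t,\qquad V\le z-1-\Gamma_t.\tag{10}$$

*Proof.* By Lemma 1 and Markov's inequality, the event
$$\Omega_0=\{|T-1|+B+R+\lambda|\xi|\le C\varepsilon\}$$
has probability at least $1/2$. On it, $\langle aX\rangle$ and $\langle a'X\rangle$ equal $1+O(\varepsilon)$ throughout $J$. By (2), it suffices to find $g$ with $\|g\|_H\le C$ such that the data $Z+tg$ satisfy (10) on $\Omega_0$. Let $c_1>0$ be a small constant, chosen in Case 1.

*Case 1: $\bar u<c_1\lambda$.* Take $g=g_1$. Lemma 1(ii) gives
$$|\langle aW(g_1)W\rangle|\le\lambda|\xi|+C\langle b|W|\rangle\le C\varepsilon,\qquad\langle aW(g_1)^2\rangle\ge c\lambda .$$
So for the shifted data, $\langle aX\rangle\ge1+ct^2\lambda-Ct\varepsilon$, and likewise for $a'$. The shifted value of $B$ is at most $C\varepsilon+2\sigma_0^2t^2\bar u$. By (4), both $U$ and $V$ are at most
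$$z-1-ct^2\lambda+Ct^2\bar u+Ct\varepsilon .$$
This gives (10) if $c_1$ is small enough.

*Case 2: $\bar u\ge c_1\lambda$.* Take $g\equiv1$. The $X_e$ are unchanged. Since $(M+t)^2\ge t^2/2-M^2$, the shifted value of $B$ is at least $t^2\bar u/2-C\varepsilon$. By (4),
$$U\ge z-1+ct^2\bar u-C\varepsilon,\qquad V\le z-1-ct^2\bar u+C\varepsilon.$$
As $\bar u\asymp\mu$ in this case, (10) follows. ∎

## 5. Proofs of the main theorems

Write $\hat z=\hat m/m_0$. At a minimiser, a partial derivative of the criterion is $\le0$ if that coordinate exceeds its lower bound. It is $\ge0$ if the coordinate is below its upper bound.

### Proof of Theorem 1

**(a)** Suppose $\hat z>1$. For $L^C$ we have $\hat m>\theta_-\sigma_-^2$, so some coordinate exceeds its lower bound, and $U\le0$ or $V\le0$. For $L^P$ we have $\hat m>\theta_-\sigma_+^2$, so $\hat\theta>\theta_-$ and $U\le0$. In both cases (5) gives $\hat z\le T+C(B+R)$.

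The case $\hat z<1$ is symmetric. Thus
$$|\hat z-1|\le|T-1|+C(B+R).$$
Now use Lemma 1(iii) and Gaussian hypercontractivity, which gives $\|T-1\|_{L^p}\le(p-1)v$.

**(b)** By genericity there is $\kappa>0$ such that, when $|\hat z-1|<\kappa$, the values $\hat m$ and $m_0$ lie strictly on the same side of each product $\theta_\pm\sigma_\pm^2$. For $L^C$, the minimiser is then not a corner of $J$. For $L^P$, we then have $\theta_-<\hat\theta<\theta_+$. Hence
$$|\hat z-1|<\kappa\ \Longrightarrow\ U=0\text{ or }V=0\text{ at the minimiser}\ \Longrightarrow\ |\hat z-T|\le C(B+R).\tag{11}$$
The first implication and Lemma 3 give
$$\mathbb P\big(|\hat z-1|\ge\min(\kappa,\Gamma_t)\big)\ge\tfrac14e^{-Ct^2}\qquad(t\ge1).\tag{12}$$

Let $c_0\le1/2$ be a small constant, and suppose first that $\mu<c_0\varepsilon$. Then $v\ge\varepsilon/2$. The Paley–Zygmund inequality and Lemma 1(i) give $\mathbb P(|T-1|\ge v/2)\ge3/80$. Markov's inequality gives $\mathbb P(C(B+R)>v/4)\le1/80$ if $c_0$ is small enough. By (11), $|\hat z-1|\ge\min(\kappa,v/4)$ with probability at least $1/40$.

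If instead $\mu\ge c_0\varepsilon$, apply (12) with a constant $t$ so large that $\Gamma_t\ge\varepsilon$. Since $\varepsilon\le3$, the lower bound follows in both cases.

For the normal approximation, (11), part (a) and Lemma 1 give
$$\mathbb E|\hat z-T|\le C\mu+\kappa^{-1}\|\hat z-T\|_{L^2}\|\hat z-1\|_{L^2}\le C\mu+C\varepsilon^2\le C\mu .$$
For independent centred $Y_j$ of total variance $1$, the Wasserstein distance from $\sum Y_j$ to $\mathcal N(0,1)$ is at most $C\sum\mathbb E|Y_j|^3$ [10]. For $(T-1)/v$ this bound is at most $C\sum\lambda_j^3/v^3\le C\lambda/v$. The triangle inequality finishes (b).

**(c)** For $L^C$, $m_0$ lies outside the range of $\theta\sigma^2$ on $J$, so the claim is immediate. For $L^P$ there are two cases.

*Suppose $\theta_-\sigma_+^2>m_0$.* Since $V\le z$, (3) gives $\partial_yL^P\le2-S/\sigma^2$. The event $\{\inf Z^2>2\sigma_+^2\}$ has positive probability. On it, $\hat\sigma^2=\sigma_+^2$, so $\hat m\ge\theta_-\sigma_+^2$.

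*Suppose $\theta_+\sigma_-^2<m_0$.* The event $\{\sup Z^2\le\sigma_-^2/2\}$ has probability $p_0>0$. On it, either $\hat m\le\theta_+\sigma_-^2$, or $\hat\sigma^2>\sigma_-^2$. In the latter case $\partial_yL^P\le0$, and (3) and (5) give
$$\tfrac32\hat z\le T+C(B+R).$$
If $\varepsilon$ is below a small constant $\varepsilon_0$, the right side is at most $5/4$ outside an event of probability $p_0/2$. So $\hat m\le\max(\theta_+\sigma_-^2,5m_0/6)$ with probability at least $p_0/2$.

If $\varepsilon\ge\varepsilon_0$, then $\mu\ge\varepsilon_0^2/4$. Choose a constant $t$ with $\Gamma_t\ge1+2\max_Jz$. On the event of Lemma 3, neither partial derivative of $L^P$ vanishes anywhere in $J$. The minimiser is then a corner, and genericity finishes the proof. ∎

Part (c) uses genericity only when $\varepsilon\ge\varepsilon_0$. So the argument covers all the inconsistent boxes of [1, Theorem 1].

### Proof of Theorem 2

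**Boxes.** The criterion in (a) follows from Theorem 1 and Lemma 1(iii). Almost sure convergence follows from Theorem 1(a) with $p=2\log n$, Markov's inequality and Borel–Cantelli. Sufficiency in (b) follows from the Wasserstein bound.

For necessity in (b), suppose $(\hat z_n-1-a_n)/s_n\Rightarrow\mathcal N(0,1)$ with $s_n>0$. Since $\hat z_n-1=O_P(\varepsilon_n)$, we have $|a_n|+s_n=O(\varepsilon_n)$.

Suppose $\mu_n/\varepsilon_n$ is bounded away from $0$ along a subsequence. Since $\varepsilon_n\to0$, (12) gives $c'>0$ such that, for every large fixed $t$, along this subsequence,
$$\liminf_n\mathbb P(|\hat z_n-1|\ge c't^2\varepsilon_n)\ge\tfrac14e^{-Ct^2}.$$
The normal limit bounds the left side by $2e^{-c''t^4}$ for some $c''>0$. This is impossible for large $t$. Hence $\mu_n=o(\varepsilon_n)$, which is equivalent to $\mu_n=o(v_n)$.

**Strips.** Truncate the unbounded factor to obtain a box $J'\subset J$. Every sufficiently large truncation is generic, and is admissible exactly when $J$ is.

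If $\hat m_n$ is consistent, the minimiser lies in a fixed such $J'$ with probability tending to one. It then also minimises over $J'$. Theorem 1(b,c) now shows that $J$ is admissible and $v_n\to0$.

Conversely, suppose $J$ is admissible and $v_n\to0$. The events $\Omega_n=\{\frac12\le T\le2,\ B\le1\}$ have probability tending to one. By the same moment bounds, they hold eventually almost surely if $\varepsilon_n\log n\to0$. All remaining claims follow from the box case once we show that, on $\Omega_n$ and for large $n$, minimisers exist and lie in a fixed box.

On $[\theta_-,\theta_+]\times(0,\infty)$ only $L^C$ is admissible. For each $\theta$, (8) shows that the minimising $\sigma^2$ lies in $[cT,C(T+B)]$, as required.

On $(0,\infty)\times[\sigma_-^2,\sigma_+^2]$, fix $\sigma^2$. Up to terms free of $\theta$, both criteria equal
$$\Lambda(\theta)=\Big\langle\log q+\frac Xq+\log(2-\gamma)+\frac{\gamma M^2}{\sigma^2(2-\gamma)}\Big\rangle\ge\Big\langle\log q+\frac Xq\Big\rangle .$$
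On $\Omega_n$ we have $\Lambda(\theta_0)\le C_1$ for a constant $C_1$.

For $\theta\le\theta_0$, (A2) gives $c(\theta/\theta_0)^C\le q_e\le C(\theta/\theta_0)^c$. Since $T\ge1/2$, we get $\Lambda(\theta)>C_1$ below a fixed threshold.

For $\theta\ge\theta_1>\theta_0$, every pair has $\log q_e\ge-C$. Pairs with $\theta_1^{1/\alpha}h_e\le1$ have $\log q_e\ge-C+c\log(\theta_1/\theta_0)$, with constants independent of $\theta_1$. Since $\langle h^2\rangle\to0$, these pairs eventually carry weight at least $1/2$. A large fixed $\theta_1$ therefore gives $\Lambda(\theta)>C_1$ for all $\theta\ge\theta_1$. ∎

**Remark (genericity is needed for normality).** Consider $L^P$ on a box with $\theta_-\sigma_+^2=m_0$, and suppose $\mu_n=o(v_n)$. Apply (2) with a large constant shift. It shows that the event
$$\{S>2\sigma_+^2,\quad T<1-v,\quad C(B+R)<v\}$$
has probability bounded below for large $n$. On it $\hat\sigma^2=\sigma_+^2$, and (5) gives $U>0$ along that side of $J$. So $\hat m=m_0$ exactly, which rules out a normal limit. The equality case $ad=\theta_0\sigma_0^2$ must therefore be excluded from [1, Theorem 3].

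## 6. Proofs of the consequences

### Proof of Theorem 3

Here $u_e\asymp h_e$ and
$$\|g\|_H^2=\frac{g(0)^2}{\sigma_0^2}+\frac1{2m_0}\int_0^1(g'+\theta_0g)^2.$$
Hence $\int (g_1')^2\le C$. Regarding $e$ as an interval, Cauchy–Schwarz gives $W_e(g_1)^2\le C\int_e(g_1')^2$.

Almost every $x$ lies in at most $\min(k,n-k)\le2k(n-k)/n$ intervals of lag $k$. So $\sum_{e\ni x}w_e\le2\bar k/n$. Integrating this against $(g_1')^2$ and against $1$ gives $\mu\le C\bar k/n$. By Lemma 1(i),
$$2/n\le v^2\le \varepsilon^2\le C\bar k/n.$$
Theorems 1 and 2 give the positive statements.

On the design $s_i=i/n$ we have $\bar u\asymp\bar k/n$. So $\bar k=o(n)$ is necessary for consistency there.

For the second sharpness claim, let $n=2N$, and let $s_i=4^{i-N-1}$ and $s_{N+i}=\frac12+s_i$ for $i\le N$. Use equal weights on the lags $k\le\sqrt n$. Pairs joining the two clusters have length at least $1/4$ and total weight of order $n^{-1/2}$. Hence $\bar u\ge cn^{-1/2}$, and their contribution to $T$ has standard deviation $O(n^{-1/2})$.

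The covariance function is Lipschitz, so $|c_{ee'}|\le C\sqrt{h_e/h_{e'}}$ when $h_e\le h_{e'}$. Two pairs in one cluster with right endpoints $s_j,s_{j'}$ thus satisfy $|c_{ee'}|\le C2^{-|j-j'|}$. Each right endpoint carries weight $O(1/n)$, so each cluster contributes variance $O(1/n)$. Therefore $v\le Cn^{-1/2}\le C\bar u$, and normality fails by Theorem 2. ∎

### A variance bound for arbitrary weights

**Lemma 4.** Under (A3), every scheme satisfies $\mu\ge c\langle h^\beta\rangle$ and
$$v^2\ge c\sum_{r\in\{1,2,4,\dots\}}r^{-d-2\alpha}\big\langle\min(1,r^2h^2)\,h^{-\alpha}\big\rangle^2.\tag{13}$$

*Proof.* The first bound follows from $u_e\asymp h_e^\alpha$ and Lemma 1(iii).

Let $k_e=t-s$, and let $x_e$ be the midpoint of $e$. Put $\phi_e(\omega)=(e^{i\omega\cdot t}-e^{i\omega\cdot s})/\sqrt{2u_e}$. Then $c_{ee'}=\int\phi_e\overline{\phi_{e'}}f_0$, so
$$\frac{v^2}2=\iint|K(\omega,\omega')|^2f_0(\omega)f_0(\omega')\,d\omega\,d\omega',$$
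where
$$K(\omega,\omega')=\big\langle\phi(\omega)\overline{\phi(\omega')}\big\rangle=\Big\langle\frac2u\,e^{i(\omega-\omega')\cdot x}\sin\frac{\omega\cdot k}2\,\sin\frac{\omega'\cdot k}2\Big\rangle .$$

Let $Q(\omega)=\langle u^{-1}\sin^2(\omega\cdot k/2)\rangle$. If $|\omega-\omega'|\le d^{-1/2}$, then $\cos((\omega-\omega')\cdot x_e)\in[\frac12,1]$, and the two sines differ by at most $h_e/2$. The inequality $ab\ge\frac12a^2-\frac12(a-b)^2$ gives
$$\operatorname{Re}K\ge\tfrac12Q(\omega)-\tfrac14\langle h^2/u\rangle .$$
Thus $Q(\omega)^2\le C|K|^2+Cv^2$. Integrating over this region against $f_0(\omega)f_0(\omega')$ yields
$$\int Q(\omega)^2(1+|\omega|)^{-2d-2\alpha}\,d\omega\le Cv^2 .$$

The average of $\sin^2(\omega\cdot k/2)$ over $r\le|\omega|\le2r$ is a positive continuous function of $r|k|>0$. It has order $(r|k|)^2$ at $0$ and tends to $1/2$ at infinity. It is therefore at least $c\min(1,r^2|k|^2)$. Jensen's inequality on each shell gives (13). ∎

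### Proof of Theorem 4

**(a)** Let $r_{ee'}$ be the distance between midpoints. When $r_{ee'}\ge2\delta$, the covariance of the two increments is a double integral of the Hessian of $\sigma_0^2\gamma_{\theta_0}(|\cdot|)$ along the two segments. By (A2) and (A3), this Hessian is $O(r_{ee'}^{\alpha-2})$ there. Hence, for all pairs of length at most $\delta$,
$$|c_{ee'}|\le C\min\{1,(\delta/r_{ee'})^{2-\alpha}\}.\tag{14}$$

Let $I(p)$ equal $\delta^p$, $\delta^d\log(1/\delta)$ or $\delta^d$, according as $p<d$, $p=d$ or $p>d$. Summing over dyadic shells gives
$$\sum_{e'}w_{e'}\min\{1,(\delta/r_{ee'})^p\}\le CI(p).$$
So $v^2\le CI(4-2\alpha)$. The matrix $G$ is similar to $(c_{ee'}w_{e'})$, and the absolute row sums of the latter give $\lambda\le CI(2-\alpha)$.

Conversely, the terms $r\le1/\delta$ of (13) give
$$v^2\ge c\,\delta^{4-2\alpha}\sum_{r\le1/\delta,\ r\text{ dyadic}}r^{4-2\alpha-d}\asymp I(4-2\alpha).$$
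Since $\bar u\asymp\delta^\alpha$, we obtain $\varepsilon\asymp\delta^\alpha+I(4-2\alpha)^{1/2}\asymp\rho(\delta)$.

Finally,
$$c\delta^\beta\le\mu\le C(\delta^\alpha+I(2-\alpha)).$$
In the cases listed as normal, the upper bound is $o(\rho(\delta))$. In all other cases $\rho(\delta)=\delta^\beta$. Theorem 2 applies.

**(b)** Put $\ell=n^{-1/d}$. For any weights, Lemmas 1 and 4 give $\varepsilon\ge c(n^{-1/2}+\ell^\beta)$. This is the required lower bound except in the two logarithmic cases.

In those cases $4-2\alpha=d$. For $1\le r\le\ell^{-(2-\alpha)/2}$ and $c\ell\le h\le\sqrt d$, we have $\min(1,r^2h^2)h^{-\alpha}\ge cr^2\ell^{2-\alpha}$. So at least $c\log n$ terms of (13) are each at least $c\ell^d$. This gives the lower bound.

For the upper bound, give equal weights to all pairs within distance $\delta=C_1\ell$. If $C_1$ is large, a volume comparison shows that, for large $n$, at least $n/2$ points belong to such a pair. By separation, each point belongs to $O(1)$ pairs, and a ball of radius $r\ge\delta$ contains $O(nr^d)$ points. The scheme is thus $\delta$-regular, and (a) applies.

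**(c)** If $\nu>1$, then $h_e^2/u_e\ge c$. So $v\ge c$ for every scheme, by Lemma 1.

If $\nu=1$, then $h_e^2/u_e\asymp1/\log(2+1/h_e)$. So $v\ge c/\log n$ on a separated design. For the scheme constructed in (b), the Hessian argument now gives
$$|c_{ee'}|\le C\log(2+1/r_{ee'})/\log n\qquad(r_{ee'}\ge2\delta).$$
Summing over shells gives $v^2\le C\delta^d+C/\log^2n$. Also $\bar u\le C\delta^2\log n$. ∎

### Proof of Theorem 5

Let $n_\delta$ be the number of pairs within distance $\delta\le1/2$. Then $\mathbb En_\delta\asymp n^2\delta^d$ and $\operatorname{Var}n_\delta\le C(n^2\delta^d+n^3\delta^{2d})$.

Take $\delta=n^{-2/(d+2\beta)}$. Then $n^2\delta^d=\delta^{-2\beta}\to\infty$ and $n\delta^d\to0$. Hence $n_\delta/\mathbb En_\delta\to1$ in probability, and $n_\delta=o_P(n)$.

*Lower bound.* If pairs longer than $\delta$ carry weight at least $1/2$, Lemma 4 gives $\varepsilon\ge c\delta^\beta$. Otherwise $v^2\ge2\sum w_e^2\ge1/(2n_\delta)$. So with probability tending to one, every weighting has $\varepsilon\ge c\delta^\beta$.

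*Upper bound.* Use equal weights on the $n_\delta$ short pairs. Split $\sum c_{ee'}^2$ according to whether $e$ and $e'$ share two, one or no points. In the last case the midpoints are independent and have bounded densities, conditionally on both pairs being short. By (14),
$$\mathbb E\sum_{e,e'}c_{ee'}^2\le C\big(n^2\delta^d+n^3\delta^{2d}+n^4\delta^{2d}I(4-2\alpha)\big).$$
Since $d>2\beta$, we have $I(4-2\alpha)\le C\delta^{2\beta}$. Hence $v^2=O_P(\delta^{2\beta})$. Also $\bar u\le C\delta^\beta$.

*Weights at most $C/n$.* The pairs within distance $tn^{-1/d}$ have expected total weight at most $Ct^d$. So with probability at least $1-Ct^d$, longer pairs carry at least half of the weight. Lemma 4 then gives $\varepsilon\ge ct^\beta n^{-\beta/d}$. Since $t>0$ can be arbitrarily small, this is the claim. ∎

### Proof of Theorem 6

All pairs have the same length. By continuity of $Z$, both $\langle M^2\rangle$ and $S$ tend to $S_\infty$.

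By consistency, $\theta_-<\hat\theta<\theta_+$ with probability tending to one. Then (7) vanishes, so at the minimiser
$$T/q=1-\tfrac\gamma2(1-S_\infty/\hat\sigma^2)+o_P(u).\tag{15}$$
Substituting into (8) and (3) gives
$$\partial_yL^C=\gamma\big(1-S_\infty/\hat\sigma^2+o_P(1)\big),\qquad\partial_yL^P=1-S_\infty/\hat\sigma^2+o_P(1).$$
For either criterion, the first-order conditions imply $\hat\sigma^2\to\sigma_*^2$ in probability. Hence $\hat\theta\to\theta_*$.

By (9) and $b\le C\varepsilon$,
$$\log\chi(\hat\theta)=\log\chi(\theta_*)+o_P(\varepsilon),\qquad\gamma=(\theta_*/\theta_0)\,u\,(1+o_P(1)).$$
Take logarithms in (15) and use $\hat z=q/\chi$. Since $\hat z-1$ and $T-1$ are $O_P(\varepsilon)$, this gives (1).

For $\varphi(r)=e^{-r^\alpha}$ we have $\gamma_\theta(h)=\theta h^\alpha(1-\theta h^\alpha/2+O(h^{2\alpha}))$. If $\alpha<\min(1,d/2)$, then $v^2\asymp I(4-2\alpha)=o(h^{2\alpha})$, with $\delta=h$. The first limit follows from (1).

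Now let $d=2$ and $\alpha=1$. Normality holds by Theorem 4, so it remains to compute $v$. Take edges in directions $i,j\in\{1,2\}$ whose initial points differ by $hk$, with $k\in\mathbb Z^2$ and $|k|\ge4$. Integrating the Hessian of $1-e^{-\theta_0|\cdot|}$ gives
$$c_{ee'}=\frac{\mathbf 1_{i=j}-k_ik_j/|k|^2}{2|k|}+O(|k|^{-2}+h).$$
The squares sum over $i,j$ to
$$\frac1{4|k|^2}+O\big(|k|^{-3}+h/|k|+h^2\big).$$
Each triple $(i,j,k)$ occurs $N^2+O(N|k|)$ times, and the terms with $|k|<4$ contribute $O(N^2)$. Summing over $|k|\le\sqrt2N$ gives
$$\sum_{e,e'} c_{ee'}^2=\tfrac\pi2N^2\log N+O(N^2).$$
There are $2N(N-1)$ edges. Therefore $v^2\sim\frac\pi4N^{-2}\log N=\frac\pi8\,n^{-1}\log n$. ∎
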